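\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\def\F{\mathbb{F}}\def\K{\mathbb{K}}\def\C{\mathbb{C}}\def\N{\mathbb{N}}
\def\Sch{\mathbb{S}}\def\cC{\mathcal{C}}\def\bb{\mathbf{b}}
\def\fg{\mathfrak{g}}\def\fu{\mathfrak{u}}\def\fl{\mathfrak{l}}
\def\eps{\varepsilon}\def\tf{\tilde f}
\DeclareMathOperator{\Mat}{M}\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ker}{Ker}\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\Vect}{span}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
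\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newtheorem{ex}[Rem]{Example}

\title{Sums of three quadratic endomorphisms:\\ the finite-rank perturbations of scalars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Seguins Pazzis has determined which endomorphisms of an infinite-dimensional vector space are sums of three endomorphisms with prescribed split annihilating polynomials of degree $2$, except for the finite-rank perturbations of scalars. We remove this exception over every infinite perfect field, and in particular over every field of characteristic $0$. The eigenvalues need not lie in the ground field, and the Jordan structure is arbitrary. The criterion is a finite computation with Schur modules indexed by Galois orbits of roots. Over a finite field it is necessary, and it is sufficient when the field is large in terms of the rank of the perturbation.
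\end{abstract}

\section{Introduction}

We fix a field $\F$ and split polynomials $p_1,p_2,p_3\in\F[t]$ of degree $2$. An endomorphism or a square matrix is a \textbf{$(p_1,p_2,p_3)$-sum} if it can be written $u_1+u_2+u_3$ with $p_i(u_i)=0$ for all $i$. When $V$ is infinite-dimensional, $\lambda\in\F$ is a \textbf{dominant eigenvalue} of $u\in\End(V)$ if $\rk(u-\lambda\id_V)<\dim V$. Write $\tr p_i$ for the sum of the roots of $p_i$. We call $\lambda$ \textbf{feasible} if it is the sum of one root of each $p_i$, or if $2\lambda=\tr p_1+\tr p_2+\tr p_3$. Our starting point is the following result.

\begin{theo}[{\cite[Theorems 2--4]{dSP}}]\label{known}
Let $u$ be an endomorphism of an infinite-dimensional vector space $V$. If $u$ has no dominant eigenvalue, it is a $(p_1,p_2,p_3)$-sum. If it has a dominant eigenvalue $\lambda$, then the feasibility of $\lambda$ is necessary for $u$ to be such a sum, and it is sufficient when $u-\lambda\id_V$ has infinite rank.
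\end{theo}

This leaves the endomorphisms $\lambda\id_V+w$ with $w$ of finite rank. They are treated in \cite{dSP}, by means of \cite{dSPnote}, for three square-zero summands and for three idempotents in characteristic $2$. The general case is reduced there to a matrix problem, which is described as open and probably intractable.

That problem is an instance of the question of which similarity classes contain matrices with sum zero. Over an algebraically closed field, Crawley-Boevey has answered this question for irreducible tuples \cite{CB}, and for closures of classes \cite{CBicm}. Neither result decides whether a given matrix is a $(p_1,p_2,p_3)$-sum. For instance, in characteristic $0$ no non-zero nilpotent matrix is a sum of idempotents, although the closure of its class contains one. Over other fields, one must also produce summands with entries in $\F$.

We deal with both difficulties, and thereby complete Theorem \ref{known} over all infinite perfect fields. Two situations escape us: eigenvalues that are inseparable over $\F$, and the sufficiency of our criterion over finite fields that are small compared with $\rk w$.

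\section{Main results and strategy}

\subsection{Main results}

We may assume that $p_i=(t-x_i)(t-x_i-a_i)$, and we put $x:=x_1+x_2+x_3$. Let $A\in\Mat_n(\F)$ be a matrix whose eigenvalues are separable over $\F$. Denote by $\Omega$ their set, by $\K$ the field $\F(\Omega)$, and by $G$ its Galois group over $\F$. Let $m_{\mu,l}(A)$ be the number of Jordan blocks of $A$ with eigenvalue $\mu$ and size at least $l$.

A \textbf{type} is a family of integers $\alpha=\bigl(r_1,r_2,r_3;(m_{\mu,l})_{\mu\in\Omega,\,1\le l\le n}\bigr)$. The $m_{\mu,l}$ are its \textbf{entries}, and $G$ acts on types by permuting them. The \textbf{size} and the \textbf{defect} of $\alpha$ are
$$|\alpha|:=\sum m_{\mu,l}\qquad\text{and}\qquad \tau(\alpha):=\sum\mu\,m_{\mu,l}-x|\alpha|-\sum a_ir_i.$$

\begin{Def}\label{defroot}
The following procedure decides whether a type $\alpha$ of positive size is a \textbf{root}.
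\begin{enumerate}[(1)]
\item If an entry is negative, or if some $r_i$ lies outside $[0,|\alpha|]$, it is not a root.
\item If $|\alpha|=1$, it is a \textbf{real} root.
\item Replace each $r_i$ with $\min(r_i,|\alpha|-r_i)$, and put $e:=r_1+r_2+r_3-|\alpha|$. If no entry exceeds $e$, it is an \textbf{imaginary} root. Otherwise, replace one largest entry with $e$, which lowers the size, and return to (1).
\end{enumerate}
\end{Def}

\begin{Def}
An \textbf{atom} is a type $\beta$ with $1\le|\beta|\le n$ which is the sum of the $G$-orbit of a root of defect zero, and which satisfies $m_{\mu,1}\ge\cdots\ge m_{\mu,n}$ for all $\mu$. An atom is \textbf{imaginary} if it is an imaginary root, and \textbf{real} otherwise.
\end{Def}

There are finitely many atoms. Let $\mathcal G$ be the product of one copy of $\GL_n(\C)$ for each $G$-orbit $\omega\subset\Omega$. For an atom $\beta$, let $\Sch_\beta$ be the irreducible $\mathcal G$-module whose highest weight on the factor $\omega$ is $(m_{\mu,1},\dots,m_{\mu,n})$, where $\mu\in\omega$. Define $\Sch_A$ likewise from the numbers $m_{\mu,l}(A)$. Our criterion is:
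\begin{equation}\tag{S}
\Sch_A\ \text{ occurs in the symmetric algebra }\ \Sym\Bigl(\bigoplus_{\beta\text{ atom}}\Sch_\beta\Bigr).
\end{equation}
Only the symmetric powers of degree at most $n$ matter, so (S) is a finite computation with Schur polynomials.

\begin{theo}\label{main}
Let $V$ be an infinite-dimensional vector space over an infinite perfect field, and let $u\in\End(V)$. Then $u$ is a $(p_1,p_2,p_3)$-sum if and only if one of the following holds:
\begin{enumerate}[(i)]
\item $u$ has no dominant eigenvalue;
\item $u$ has a feasible dominant eigenvalue $\lambda$, and $u-\lambda\id_V$ has infinite rank;
\item $u\simeq A\oplus\lambda\id$ for a feasible $\lambda$ and some $A\in\Mat_k(\F)$ with $k\ge1$, and one of $A\oplus\lambda I_{3k}$ and $A\oplus\lambda I_{3k+1}$ satisfies {\rm(S)}.
\end{enumerate}
\end{theo}

If $u-\lambda\id_V$ has finite rank $r\ge1$, a splitting as in (iii) exists with $k\le2r$, and any such splitting can be used for the test. Theorem \ref{main} rests on a result about matrices.

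\begin{theo}\label{matrices}
Let $\F$ be infinite. A matrix over $\F$ with separable eigenvalues is a $(p_1,p_2,p_3)$-sum if and only if it satisfies {\rm(S)}.
\end{theo}

\begin{theo}\label{finite}
Over a finite field, every matrix that is a $(p_1,p_2,p_3)$-sum satisfies {\rm(S)}. The converse holds in $\Mat_n(\F)$ as soon as $|\F|$ exceeds a bound that depends only on $n$.
\end{theo}

\subsection{Some remarks and examples}

In this paragraph, $\F$ is infinite and perfect.

\begin{Rem}
Let $A\in\Mat_n(\F)$ have $m$ invariant factors. Assume that $\tr A=nx+\sum a_ir_i$ for some integers such that $\sum\min(r_i,n-r_i)\ge n+m$. Then $\Sch_A$ comes from a single imaginary atom, so $A$ is a $(p_1,p_2,p_3)$-sum.
\end{Rem}

\begin{Rem}
If $A$ is semisimple, (S) just says that $(m_{\mu,l}(A))$ is the family of entries of a sum of atoms. For example, in characteristic $0$ an endomorphism of $V$ with rank $1$ and trace $\theta\ne0$ is a sum of three idempotents exactly when $\theta\in\{1,\dots,6\}$. The value $6$ comes from the root with $r_1=r_2=r_3=2$ and entries $3,1$.
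\end{Rem}

\begin{ex}
Let $A$ be annihilated by a power of an irreducible quadratic with roots $\mu,\bar\mu$, where $\mu+\bar\mu=2x+a_1+a_2$. Here $\mathcal G=\GL(E)$ with $E=\C^n$. Take $(r_1,r_2,r_3)=(1,1,0)$. The root with $m_{\mu,1}=m_{\bar\mu,1}=1$ contributes $E$. The root with $m_{\mu,1}=m_{\bar\mu,2}=1$ has an orbit of length $2$, whose sum contributes $\Lambda^2E$ if $n\ge4$. Every irreducible polynomial representation occurs in $\Sym(E\oplus\Lambda^2E)$, so $A$ is a $(p_1,p_2,p_3)$-sum.
\end{ex}

\subsection{Strategy, and structure of the article}

Section \ref{secred} derives Theorem \ref{main} from Theorem \ref{matrices}. In Section \ref{secquiver} we follow \cite{CB} and view decompositions as modules over a deformed preprojective algebra, of which we need a form over $\F$. The procedure of Definition \ref{defroot} is the reduction of Katz \cite{Katz} and Kostov \cite{Kostov}.

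Every module is an extension of two pieces. The first one has only rigid composition factors. We analyse it in Section \ref{secrigid} by the method of Kashiwara and Saito \cite{KS}; see also \cite{GLS} for symmetrizable Cartan matrices. The type of the second piece is zero or an imaginary root. In Section \ref{secimag} we construct such pieces over $\F$ from quadratic matrix polynomials. The two are glued in Section \ref{secend}.

Symmetric algebras of Schur modules indexed by roots also appear in Letellier's work on tensor products of unipotent characters \cite{Let}.

\section{Reduction to a matrix of bounded size}\label{secred}

The next statement is a quantitative form of \cite[Lemma 13 and Theorem 14]{dSP}, valid over any field. Together with Theorems \ref{known} and \ref{matrices}, it yields Theorem \ref{main}.

\begin{prop}
Let $\lambda$ be feasible, and let $u\simeq A\oplus\lambda\id$ act on an infinite-dimensional space $V$, with $A\in\Mat_k(\F)$. Then $u$ is a $(p_1,p_2,p_3)$-sum if and only if $A\oplus\lambda I_{3k}$ or $A\oplus\lambda I_{3k+1}$ is one.
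\end{prop}

\begin{proof}
The matrix $\lambda I_2$ is a $(p_1,p_2,p_3)$-sum, by the proof of \cite[Proposition 12]{dSP}. This gives sufficiency.

Conversely, let $u=\lambda\id_V+w=a+b+c$ be a decomposition, and let $U$ be the summand on which $A$ acts. Expanding $p_3(\lambda\id_V+w-a-b)=0$ gives
$$ab+ba\in\Vect(\id_V,a,b,aw,bw)+w\End(V).$$
Since $w(V)\subset U$, the space $U+aU+bU+abU$ is stable under $a$, $b$ and $w$, and hence under $c$. On it, $u$ induces $A\oplus\lambda I_q$ for some $q\le3k$. It remains to add copies of $\lambda I_2$.
\end{proof}

\section{Representations of a star-shaped quiver}\label{secquiver}

From now on, $\F$ is infinite unless we say otherwise, and $A,n,\Omega,\K,G$ are fixed. We write $\hom$ and $\ext$ for the dimensions of $\Hom$ and $\Ext^1$. An object $S$ is \textbf{rigid} if $\ext(S,S)=0$.

\subsection{The category}

Given polynomials $f_1,\dots,f_k$, consider the following finite-dimensional data: vector spaces $W_1,W_2,W_3$; modules $V_0,\dots,V_k$ over the polynomial ring in $t$, with $V_k=0$; linear maps $X_i:W_i\to V_0$ and $Y_i:V_0\to W_i$; and module maps $\phi_j:V_j\to V_{j-1}$ and $\psi_j:V_{j-1}\to V_j$. We impose
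$$Y_iX_i=a_i,\qquad t_{|V_0}=x+\sum X_iY_i,\qquad \phi_j\psi_j=f_j(t),\qquad\psi_j\phi_j=f_j(t).$$
Let $\cC$ be the category obtained over $\F$ with $k=n$ and all the $f_j$ equal to $f:=\prod_{\mu\in\Omega}(t-\mu)$.

An object is \textbf{strict} if the $\phi_j$ are injective and the $\psi_j$ surjective. Then $V_j=f^jV_0$, so strict objects and their morphisms are determined by the data $(W_i,V_0,X_i,Y_i)$. Every object has a strict subquotient with the same such data. Writing $u_i-x_i=X_iY_i$ with $X_i$ injective and $Y_i$ surjective, we see that \emph{$A$ is a $(p_1,p_2,p_3)$-sum if and only if it represents $t_{|V_0}$ for some strict object of $\cC$}.

For a $G$-orbit $\omega\subset\Omega$ with minimal polynomial $g$, and for $1\le l<n$, let $S_{\omega,l}$ be the rigid simple object whose only non-zero space is $V_l=\F[t]/(g)$. If $l$ is maximal such that $\Ker\phi_l\ne0$, then $\Ker\phi_l$ is killed by $f$ and by $\psi_{l+1}$. From this and the dual remark, \emph{an object is strict if and only if no $S_{\omega,l}$ is a subobject or a quotient of it}.

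Next, work over $\K$ with $f_j=t-\xi_j$, where $(\xi_j)$ is a list of $\Omega$ repeated $n$ times. We obtain the modules over a deformed preprojective algebra $\Pi$ of the star-shaped graph with centre $V_0$, as in \cite{CB}. Composing the maps $\phi_j$, and the maps $\psi_j$, in groups of $|\Omega|$ identifies these modules with the objects of $\cC$ defined over $\K$. Indeed, on the generalized $\mu$-eigenspaces the maps with $\xi_j\ne\mu$ are invertible.

The type of a $\Pi$-module is given by $r_i=\dim W_i$ and $m_j=\dim V_{j-1}-\dim V_j$, where the $l$-th index $j$ with $\xi_j=\mu$ is relabelled $(\mu,l)$. Its defect is zero, as one sees by taking traces. In this way, types are identified with integer vectors indexed by the vertices. The type of $M\in\cC$ is that of $M\otimes\K$.

\subsection{Roots and reflections}\label{refl}

The Cartan form of the graph is the even form
$$(\alpha,\alpha)=\sum m_j^2+|\alpha|^2+2\sum r_i(r_i-|\alpha|).$$
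The reflection at $W_i$ replaces $r_i$ with $|\alpha|-r_i$. The one at $V_j$, for $j\ge1$, swaps $m_j$ and $m_{j+1}$. The one at $V_0$ replaces $m_1$ with $r_1+r_2+r_3-|\alpha|$. Thus Definition \ref{defroot} describes the positive roots of positive size, in the sense of \cite[Chapter 5]{Kac}. Below, a root of the graph means any positive root, possibly of size zero, and a type is called imaginary if it is an imaginary root.

Every connected non-Dynkin subgraph contains the centre. Hence the imaginary types are the non-zero ones whose orbit under the Weyl group consists of non-negative vectors. They are therefore stable under sums, and under convex combinations that have integer coordinates. Moreover, any two of them have a non-positive product, as one sees by moving one of them into the fundamental region.

We use two known facts. First \cite[Proposition 2.6]{CBK}, for modules $M,N$ of types $\alpha,\beta$,
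\begin{equation}\label{ext}
\ext(M,N)=\hom(M,N)+\hom(N,M)-(\alpha,\beta).
\end{equation}
By extension of scalars, this also holds in $\cC$. In particular, the types of two non-isomorphic simple objects have a non-positive product.

Secondly, call a simple reflection \textbf{admissible} if its simple root has non-zero defect. It then lifts to an equivalence with the category of modules for new parameters \cite[Theorem 5.1]{CBH}, \cite[Theorem 1.2]{CBK}. This equivalence reflects types, preserves defects, and changes only the space at the given vertex and the adjacent maps. In our notation:
\begin{itemize}
\item at $W_1$, it subtracts $a_1$ from $X_1Y_1$, and $(x,a_1)$ becomes $(x+a_1,-a_1)$;
\item at $V_0$, it subtracts $(\xi_1-x)\delta_{ij}$ from $Y_iX_j$, swaps $x$ and $\xi_1$, and preserves each $x+a_i$;
\item at $V_j$ with $j\ge1$, it swaps $\xi_j$ and $\xi_{j+1}$.
\end{itemize}

Let $\Delta_\K$ be the set of types of the rigid simple $\Pi$-modules. The next lemma is standard; compare \cite[Proposition 1.8]{CBK}.

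\begin{lemma}\label{overK}
\begin{enumerate}[(a)]
\item If the type $\alpha\ne0$ of a module satisfies $(\alpha,\eta)\le0$ for all $\eta\in\Delta_\K$, then it is imaginary.
\item A rigid simple module has endomorphism ring $\K$. It is determined by its type, which is a real root.
\item Every real root of defect zero is a sum of elements of $\Delta_\K$. For $\eta\in\Delta_\K$, the reflection $s_\eta$ permutes the roots of defect zero other than $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta'\subset\Delta_\K$ consist of the types of the modules that admissible reflections can make one-dimensional. Assume only that $(\alpha,\eta)\le0$ for all $\eta\in\Delta'$. Then every simple reflection that lowers $\alpha$ is admissible, and it preserves this assumption. So we reach the fundamental region, which proves (a).

By \eqref{ext}, this applies to every simple module that cannot be made one-dimensional, and such a module is not rigid. Hence $\Delta'=\Delta_\K$, and (b) follows.

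For the first claim of (c), use induction on the height, for all parameters at once. A simple reflection that lowers the root is either admissible, or subtracts a multiple of an element of $\Delta_\K$. For the second claim, admissible reflections preserve the positivity of the roots of defect zero, so we may assume that $\eta$ is a simple root.
\end{proof}

The following property is specific to three quadratic summands.

\begin{lemma}[Parity lemma]\label{parity}
Let $\eta$ be a real root, and put $N:=r_1+r_2+r_3$. Exactly two of the integers $N$, $N-|\eta|$, $m_1,m_2,\dots$ are odd.
\end{lemma}

\begin{proof}
This holds for the simple roots. Modulo $2$, the reflection at $W_i$ swaps the first two terms of the list. The other simple reflections swap two later terms.
\end{proof}

\subsection{The rigid simple objects over $\F$}

Let $\Delta$ be the set of types of the rigid simple objects of $\cC$. We write $\hat\eta$ for the sum of the $G$-orbit of $\eta$. The orbit is \textbf{orthogonal} if its elements are pairwise orthogonal.

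\begin{lemma}\label{overF}
\begin{enumerate}[(a)]
\item The elements of $\Delta$ are the sums of the orthogonal orbits in $\Delta_\K$. Each $\beta\in\Delta$ is the type of a unique simple object $S_\beta$, and $\hom(S_\beta,S_\beta)=(\beta,\beta)/2$.
\item Let $\alpha\ne0$ be a $G$-invariant type, which is imaginary or is the type of a module. If $(\alpha,\beta)\le0$ for all $\beta\in\Delta$, then $(\alpha,\eta)\le0$ for all $\eta\in\Delta_\K$, and $\alpha$ is imaginary.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The simple objects $S$ of $\cC$ correspond to the $G$-orbits of simple $\Pi$-modules, and $S\otimes\K$ is the direct sum of $e$ copies of each member of the orbit. By \eqref{ext}, $S$ is rigid exactly when their types form an orthogonal orbit $G\eta\subset\Delta_\K$. We must show that the Schur index $e$ equals $1$. For this we may replace $\F$ with the fixed field of the stabilizer of $\eta$.

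Then $\End(S)$ is a division algebra of dimension $e^2$. It acts on the $W_i$ and on the primary components of the $V_l$. Hence $e$ divides the integers $r_i$ and $|\omega|\,m_{\mu,l}$ (for $\mu\in\omega$) attached to $\eta$. It thus divides $(\eta,\eta)=2$.

Suppose that $e=2$. By the parity lemma, $\eta$ has exactly two odd entries. Each one lies in an orbit of even length, so they are conjugate and equal. Let $\rho$ be the difference of the two corresponding unit types. Then $(\eta,\rho)=0$, and $v:=(\eta-\rho)/2$ is a type with $(v,v)=1$. This is impossible, since the form is even.

(b) Let $\eta\in\Delta_\K$ have a non-orthogonal orbit, so that $(\hat\eta,\eta)\le1$. Suppose that equality holds. Then exactly one other conjugate $\sigma\eta$ is not orthogonal to $\eta$, their product is $-1$, and $\sigma^2\eta=\eta$. The type $v:=\eta-\sigma\eta$ satisfies $\sigma v=-v$, and the squares of its entries add up to $6$. It therefore has six odd entries, whereas the parity lemma allows at most four.

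So $(\hat\eta,\eta)\le0$. Hence $\hat\eta$ has a non-positive product with the type of every simple module, and it is imaginary by Lemma \ref{overK}(a). Under either assumption on $\alpha$ we get $(\alpha,\hat\eta)\le0$. This inequality now holds for every $\eta\in\Delta_\K$, and $G$-invariance gives $(\alpha,\eta)\le0$. Lemma \ref{overK}(a) concludes.
\end{proof}

For $\beta\in\Delta$, let $s_\beta$ be the product of the commuting reflections $s_\eta$ over the corresponding orbit. It commutes with $G$, and on invariant types it acts as the reflection along $\beta$.

\subsection{A Kac--Moody algebra}\label{KM}

Let $(\beta_i)_{i\in I}$ be the finitely many elements of $\Delta$ of size at most $n$. Put $S_i:=S_{\beta_i}$ and $h_i:=(\beta_i,\beta_i)/2$. By \eqref{ext}, the numbers $(\beta_i,\beta_j)/h_i$ form a symmetrizable generalized Cartan matrix. Let $\fg$ be the associated complex Kac--Moody algebra, with simple roots $\alpha_i$. The type of $\sum d_i\alpha_i$ is defined as $\sum d_i\beta_i$. This assignment respects forms and reflections.

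Let $J\subset I$ index the objects $S_{\omega,l}$. The corresponding subalgebra $\fl$ of $\fg$ is $\prod_\omega\mathfrak{sl}_n$. The only other elements of $I$ of size zero are the vertices $W_i$ with $a_i=0$, and they are orthogonal to one another and to $J$.

Let $\fu$ be the sum of the root spaces $\fg_{-\rho}$, for the positive roots $\rho$ of size between $1$ and $n$. It is a sum of finite-dimensional $\fl$-modules. The coroot of $S_{\omega,l}$ acts on $\fg_{-\rho}$ by $m_{\mu,l}-m_{\mu,l+1}$, where $\mu\in\omega$ and the entries are those of the type of $\rho$. Using these entries as weights, we regard $\fu$ as a $\mathcal G$-module. We put $\Sch_0:=\C$.

\begin{lemma}\label{atoms}
Condition {\rm(S)} holds if and only if $\Sch_A$ occurs in $\Sch_\gamma\otimes\Sym(\fu)$ for some $\gamma$ that is zero or an imaginary atom.
\end{lemma}

\begin{proof}
\textbf{Step 1: the types of the positive roots of $\fg$.} An imaginary root of $\fg$ is conjugate to one whose product with each $\alpha_i$ is non-positive. Its type is imaginary by Lemma \ref{overF}(b).

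The type of a real root of $\fg$ is the sum of an orthogonal orbit of real roots of defect zero. It determines that root. Indeed, after applying the Weyl group of $\fg$, we may assume that one of two real roots with the same type is $\alpha_i$. The other one is then positive and is made negative by $s_i$, so it equals $\alpha_i$.

\textbf{Step 2: every real atom is the type of a real root of $\fg$.} We prove this, by induction on the height, for every non-imaginary $\hat\eta$ of size at most $n$, where $\eta$ is a root of defect zero. The root $\eta$ is real, so $\hat\eta$ is the type of a module by Lemma \ref{overK}(c). By Lemma \ref{overF}(b), $(\hat\eta,\beta)>0$ for some $\beta\in\Delta$. Either $\hat\eta=\beta$, or $s_\beta\eta$ is a root of defect zero whose orbit sum is $\hat\eta-c\beta$ with $c\ge1$. In the latter case $|\beta|\le n$, and the induction hypothesis applies.

\textbf{Step 3: if $\rho$ is this root, then $\fg_{-\rho}$ is a highest weight space for $\fl$.} Suppose that $\rho-\alpha_j$ is a root, where $S_j=S_{\omega,l}$. Put $c:=-(\rho,\alpha_j)\ge0$. Then $\rho-\alpha_j$ is real, and its type is the sum of an orthogonal orbit $G\eta$ of length $h=(\rho,\rho)/2+|\omega|+c$. The integer $(\eta,\beta_j)=-(c+2|\omega|)/h$ lies strictly between $-2$ and $0$, so it equals $-1$. Hence $\eta$ has an odd entry at some $\mu\in\omega$.

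Now, the difference of two orthogonal conjugates has non-zero entries $1,1,-1,-1$. By the parity lemma, these conjugates have no odd entry in a common position. This forces $h\le|\omega|$, which is false.

\textbf{Step 4.} It follows that $\fu$ is the direct sum of one copy of $\Sch_\beta$ for each real atom $\beta$, and of some modules $\Sch_\gamma$ with $\gamma$ an imaginary atom. Consider a tensor product of modules of the latter kind. Its weights are the entries of sums of convex combinations of permuted imaginary types of defect zero. So each of its constituents of size at most $n$ comes from an imaginary atom. Thus both conditions of the lemma say that $\Sch_A$ occurs in some $\Sch_\gamma\otimes\Sym\bigl(\bigoplus_{\beta\text{ real}}\Sch_\beta\bigr)$.
\end{proof}

\section{Objects whose composition factors are rigid}\label{secrigid}

\begin{prop}\label{rigid}
Let $A'$ be a matrix over $\F$ of size at most $n$, with eigenvalues in $\Omega$. Then $\Sch_{A'}$ occurs in $\Sym(\fu)$ if and only if $A'$ represents $t_{|V_0}$ for a strict object of $\cC$ whose composition factors are all rigid.
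\end{prop}

We use the characterization of Kashiwara's crystal $B(\infty)$ from \cite[Proposition 3.2.3]{KS}, as restated in \cite[Proposition 1.4]{TW}. Let a set carry two highest weight crystal structures $(\tf_i,\eps_i)$ and $(\tf_i^*,\eps_i^*)$, with the same weights and the same highest element, of weight $0$. Assume that $\tf_i$ and $\tf_i^*$ are everywhere defined, and put $\kappa_i:=\eps_i+\eps_i^*+\langle\mathrm{wt},\alpha_i^\vee\rangle$. The set is $B(\infty)$, with its two usual structures, provided that for all $\bb$:
\begin{enumerate}[(K1)]
\item $\kappa_i(\bb)\ge0$, and $\tf_i\bb=\tf_i^*\bb$ if $\kappa_i(\bb)=0$;
\item $\eps_i^*(\tf_i\bb)=\eps_i^*(\bb)$ and $\eps_i(\tf_i^*\bb)=\eps_i(\bb)$ if $\kappa_i(\bb)\ge1$;
\item $\tf_i^*\tf_j\bb=\tf_j\tf_i^*\bb$ if $i\ne j$, or if $i=j$ and $\kappa_i(\bb)\ge2$.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{rigid}]
The objects of $\cC$ are the finite-dimensional modules over a finitely generated $\F$-algebra. Let $d\in\N^I$. The objects with composition multiplicities $d$ have a common dimension $\delta$ and a common type $\alpha$. Let $\mathcal X_d$ be the Zariski closure of their set in the variety of $\delta$-dimensional modules over $\overline\F$. We call them its \emph{rational points}; they are dense in each irreducible component. The type is locally constant on the module variety, so it is constant on $\mathcal X_d$.

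Let $\mathcal B$ be the set of components of all the $\mathcal X_d$, those of $\mathcal X_d$ having weight $-\sum d_i\alpha_i$. For $\bb\in\mathcal B$, define $h_i\eps_i(\bb)$ and $h_i\eps_i^*(\bb)$ as the minima of $\hom(M,S_i)$ and $\hom(S_i,M)$ on $\bb$.

\textbf{Step 1: the operators.} Let $\bb^\circ\subset\bb$ be the open set on which $\hom(M,S_i)$ is minimal. Let $E_i(\bb,c)$ be the closure of the set of modules that have a submodule in $\bb^\circ$ with quotient $S_i^c$. Put $\delta':=\dim S_i^c$. By \eqref{ext}, the block upper-triangular module structures with diagonal $(M,S_i^c)$ form a vector space of dimension
$$\delta\delta'+\hom(M,S_i^c)-(\alpha,c\beta_i).$$
So they form a vector bundle over $\bb^\circ$, defined over $\F$. Hence $E_i(\bb,c)$ is irreducible and, as $\F$ is infinite, rational points are dense in it.

Assume that $\eps_i(\bb)=0$. Then the submodule is unique, since it is the intersection of the kernels of the maps to $S_i$. Counting the orbit of $S_i^c$, the fibre of the bundle and the Grassmannian, we find
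$$\dim E_i(\bb,c)=\dim\bb+(\delta'^2-c^2h_i)+\bigl(\delta\delta'-(\alpha,c\beta_i)\bigr)+\delta\delta'.$$
Thus the formula $\dim=\delta^2-(\alpha,\alpha)/2$ passes from $\bb$ to $E_i(\bb,c)$.

Conversely, let $\eps_i(\bb')=c$. As $S_i$ is rigid, a general rational point of $\bb'$ has a subobject $M$ with quotient $S_i^c$ and $\hom(M,S_i)=0$. So $\bb'$ is contained in some $E_i(\bb,c)$ with $\eps_i(\bb)=0$, and hence equals it. Unless $\bb'$ is the zero module, we have $c>0$ for some $i$. By induction, every component satisfies the dimension formula.

It follows that $\bb\mapsto E_i(\bb,c)$ is a bijection from the components with $\eps_i=0$ onto those with $\eps_i=c$. By rigidity again, $E_i(E_i(\bb,c),1)=E_i(\bb,c+1)$. So $\tf_i\bb:=E_i(\bb,1)$ defines a highest weight crystal. Dually, we define $\tf_i^*$ by adding $S_i$ as a submodule.

\textbf{Step 2: $\mathcal B$ is $B(\infty)$.} By \eqref{ext}, $h_i\kappa_i(\bb)=\ext(S_i,M)=\ext(M,S_i)$ for general $M\in\bb$. If this vanishes, then $\tf_i\bb$ and $\tf_i^*\bb$ both come from the modules $M\oplus S_i$. This proves (K1).

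Otherwise, a general rational point $M$ has a non-split extension $M'$ with quotient $S_i$, and $\hom(S_i,M')=\hom(S_i,M)$. Hence $\eps_i^*(\tf_i\bb)\le\eps_i^*(\bb)$, and the reverse inequality is clear. With the dual statement, this is (K2).

In the situation of (K3), we have $\eps_j(\tf_i^*\bb)=\eps_j(\bb)$ and $\eps_j(\tf_i^*\tf_j\bb)=\eps_j(\bb)+1$. This is obvious if $i\ne j$. If $i=j$, it follows from (K2), because $\kappa_i(\tf_i\bb)=\kappa_i(\bb)-1$. A general $M\in\tf_i^*\tf_j\bb$ has a filtration $S_i\subset M'\subset M$ with $M'/S_i$ general in $\bb$ and $M/M'\simeq S_j$. Then $M'\in\tf_i^*\bb$, and $\hom(M',S_j)=\hom(M,S_j)-h_j$ is the minimal value on that component. So $M\in\tf_j\tf_i^*\bb$, which proves (K3).

\textbf{Step 3: conclusion.} A strict object with multiplicities $d$ exists if and only if some element of $B(\infty)$ of weight $-\sum d_i\alpha_i$ has $\eps_j=\eps_j^*=0$ for all $j\in J$.

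Take a dominant weight $\Lambda$ whose coordinates $\Lambda_i$ vanish on $J$ and satisfy $\Lambda_i\ge d_i$ elsewhere. Let $\mathbb V(\Lambda)$ be the irreducible $\fg$-module with this highest weight. Its crystal is the part of $B(\infty)$ where $\eps_i^*\le\Lambda_i$ for all $i$, with the same functions $\eps_i$ \cite[Proposition 8.2]{Kas}. So our condition says that $\mathbb V(\Lambda)$ has an $\fl$-highest weight vector of weight $\Lambda-\sum d_i\alpha_i$.

Finally, $\mathbb V(\Lambda)=U(\mathfrak n^-)/\sum_i U(\mathfrak n^-)f_i^{\Lambda_i+1}$, where the $f_i$ are the Chevalley generators \cite[Corollary 10.4]{Kac}. In degrees at most $d$, only the relations indexed by $J$ intervene. By the Poincar\'e--Birkhoff--Witt theorem, $\mathbb V(\Lambda)$ agrees in these degrees, as an $\fl$-module, with the symmetric algebra on the negative root spaces outside $\fl$. Those of size zero are trivial $\fl$-modules. We conclude by letting $d$ range over the vectors whose type has entries $m_{\mu,l}(A')$.
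\end{proof}

\section{Objects of imaginary type}\label{secimag}

Call an object \textbf{pure} if it has no rigid simple subobject and no rigid simple quotient. Most of this section is devoted to the following result.

\begin{prop}\label{pure}
Let $\gamma$ be a $G$-invariant imaginary type of defect zero, with $(\gamma,\beta)\le0$ for all $\beta\in\Delta$. Then $\cC$ has a pure object of type $\gamma$.
\end{prop}

\subsection{A quadratic matrix polynomial}

A \textbf{configuration} consists of parameters $x,a_i,\xi_j\in\K$ and of an imaginary type $\gamma$ of defect zero, whose product with the type of every rigid simple module for these parameters is non-positive. Admissible reflections and permutations of $W_1,W_2,W_3$ preserve configurations and purity.

Given a module, put $L_{ij}:=Y_iX_j$. Define a monic quadratic matrix polynomial $P(t)$ on $W_2\oplus W_3$ by
$$P_{ij}(t):=(t-x-a_1)\bigl((t-x)\delta_{ij}-L_{ij}\bigr)-L_{i1}L_{1j}\qquad(i,j\in\{2,3\}).$$
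It satisfies
\begin{equation}\label{shape}
P_{ii}(t)=t^2-b_it+\text{(a constant matrix)},\qquad\text{where } b_i:=2x+a_1+a_i.
\end{equation}
The \textbf{list} of the configuration is $(x+a_1,\,x,\,\xi_1,\xi_2,\dots)$. Its terms are given the respective \textbf{weights}
$$r_2+r_3-r_1,\quad r_1+r_2+r_3-|\gamma|,\quad m_1,\ m_2,\ \dots$$
By Section \ref{refl}, the reflections at $W_1,V_0,V_1,\dots$ swap two consecutive terms of the weighted list. Such a reflection is admissible exactly when the two scalars differ, and then it leaves $P$, $b_2$ and $b_3$ unchanged.

The weights are non-negative, because $\gamma$ is imaginary. Two occurrences of the same scalar define a real root of defect zero. So, by Lemma \ref{overK}(c), the weights of the successive occurrences of a scalar are non-increasing. They are therefore the numbers $m_{\mu,l}$ of a $\K[t]$-module $H$. Since $\tau(\gamma)=0$, we have
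\begin{equation}\label{traceH}
\dim H=2(r_2+r_3),\qquad\tr(t_{|H})=b_2r_2+b_3r_3.
\end{equation}
The configuration is \textbf{rational} if $b_2,b_3\in\F$ and $H$ is defined over $\F$.

A module can be rebuilt from a monic quadratic $P$ that satisfies \eqref{shape}. Put $\theta:=x+a_1$, and write $P=(t-\theta)(t-x-L')-Q$. Factor $Q=Q'Q''$ through its image $W_1$. Then factor
$$L:=\begin{bmatrix}a_1&Q''\\Q'&L'\end{bmatrix}=YX$$
through its image $V_0$, and put $V_j:=(t-\xi_1)\cdots(t-\xi_j)V_0$. When the last $V_j$ vanishes, this defines a module $M(P)$.

\begin{lemma}\label{rebuild}
\begin{enumerate}[(a)]
\item If $\Coker P\simeq H$, then $M(P)$ is defined and has type $\gamma$. It has no non-zero submodule or quotient with $W_2=W_3=0$.
\item A pure module has no non-zero submodule or quotient with $W_3=0$. It is isomorphic to $M(P)$ for its own polynomial $P$.
\end{enumerate}
\end{lemma}

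\begin{proof}
(a) The action of $t$ on $\Coker P$ is represented by
$$\begin{bmatrix}\theta&I\\Q&x+L'\end{bmatrix}=\theta+\begin{bmatrix}0&I\\Q'&L'-a_1\end{bmatrix}\begin{bmatrix}Q''&0\\0&I\end{bmatrix}.$$
The first factor is injective, the second is surjective, and their product in the other order is $L-a_1$. So $x+L$ represents $t$ on $(t-\theta)H$, and $V_0\simeq(t-x)(t-\theta)H$. This gives the type. The last claim holds because $Q',Y,\phi_j$ are injective and $Q'',X,\psi_j$ are surjective.

(b) Deleting $W_3$ leaves a Dynkin graph, on which every simple module is rigid. This gives the first claim, and a pure module is strict. Let $U_1:=\Ker L_{21}\cap\Ker L_{31}$. The spaces $U_1$ and $X_1U_1+\bigcap\Ker Y_i$ generate a submodule with $W_3=0$, so they vanish. With the dual statement, this says that the module is given by the above factorizations.
\end{proof}

We shall prove the following lemma.

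\begin{lemma}\label{rational}
Every rational configuration has a pure module of type $\gamma$ whose polynomial $P$ has coefficients in $\F$, in suitable bases of $W_2$ and $W_3$.
\end{lemma}

Proposition \ref{pure} follows from it. Indeed, by Lemma \ref{overF}(b), the original parameters and $\gamma$ form a rational configuration. There $x$ and the $a_i$ lie in $\F$, so the factorizations that define $M(P)$ can be performed over $\F$.

\subsection{The case of small weights}

We first prove Lemma \ref{rational} when $r:=r_3\le r_2$ and all the weights are at most $r$. Note that $r\ge1$. We regard $H$ as an $\F[t]$-module; it has at most $r$ invariant factors. Put $z:=t^2-b_2t$.

Only finitely many rigid simple modules $S$ have dimension vector at most $\gamma$. Let $P^S$ denote their polynomials. Let $\Sigma\subset\overline\F$ be a finite set that contains the eigenvalues of $t$ on $H$, the roots of each $\det P^S_{22}$, and the eigenvalues of each $P^S(0)$.

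\medskip\noindent\textbf{Step 1.} \emph{There is $\mathcal D\in\Mat_r(\F[t])$ with cokernel $H$ and
$\mathcal D=(I+O(1/t))\diag(t^{c_1},\dots,t^{c_r})$, where $c_1\ge\cdots\ge c_r\ge4$.}

We use Rosenbrock's argument \cite{Ros}, starting from the Smith form. Suppose that $c_i\ge c_j+2$. Add $t$ times row $j$ to row $i$, and then use column $j$ to cancel the term of degree $c_i$ in column $i$. Columns $i$ and $j$ now have degrees at most $c_i-1$ and $c_j+1$, and the other bounds are unchanged. These bounds add up to $\deg\det\mathcal D$, so the matrix of leading coefficients is invertible. We multiply on the left by its inverse. The process ends with exponents that differ by at most $1$, and their sum is at least $4r$.

\medskip\noindent\textbf{Step 2.} Choose $\nu\in\F$ with $\nu$ and $b_2-\nu$ outside $\Sigma$. Write $\bigl((t-\nu)(t-b_2+\nu)\bigr)^{r_2-r}$ as a product of monic polynomials of degrees $c_j-4$. Let $\Xi_0$ have these polynomials on its diagonal, the entry $1$ in position $(j-1,j)$ whenever $j\ge2$ and $c_j>4$, and zeros elsewhere. Its cokernel is cyclic, and
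$$\mathcal D\,\Xi_0^{-1}=t^4-(Z+b_3)t^3+O(t^2)$$
for some $Z\in\Mat_r(\F)$. By \eqref{traceH}, $\tr Z=rb_2$.

\medskip\noindent\textbf{Step 3.} \emph{There is a non-constant matrix polynomial $N(y)$, with invertible leading coefficient, such that $\Xi:=t^2-Zt+N(y)$ has its determinant in $\F[z]$ and a cyclic cokernel for all but finitely many $y\in\F$.}

Assume first that $Z$ is not scalar. A non-scalar matrix is similar to one with any prescribed diagonal of the right sum \cite{Fil}. So, for this step, we may assume that the diagonal entries of $Z$ equal $b_2$. Choose $\nu_1,\dots,\nu_r\in\F$ with distinct non-zero squares. Let $T$ be the sum of $y\diag(\nu_j)$ and of the strictly lower-triangular part of $Z$, and take $\Xi:=(t-T)(t-Z+T)$. Its determinant is $\prod(t-y\nu_j)(t-b_2+y\nu_j)\in\F[z]$. The matrix $y^{-2}\Xi(yt)$ is polynomial in $1/y$, with value $t^2-\diag(\nu_j^2)$ at $1/y=0$. This value has a cyclic cokernel, and cyclicity is an open condition.

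Assume now that $Z=b_2+\epsilon$ is scalar, so that $r\epsilon=0$. Let $\Gamma$ be the matrix of an $r$-cycle, and take
$$\Xi:=\diag\bigl((t-j\epsilon)(t-b_2+(j-1)\epsilon)\bigr)_{1\le j\le r}-y\Gamma.$$
Its determinant is $\prod_j(t-j\epsilon)(t-b_2+j\epsilon)-y^r\in\F[z]$. One of its minors of order $r-1$ is $\pm y^{r-1}$, so its cokernel is cyclic for $y\ne0$.

\medskip\noindent\textbf{Step 4.} Put $\Phi:=\mathcal D(\Xi\,\Xi_0)^{-1}$. Then
$$\Phi=t^2-b_3t+\Phi_\infty+O(1/t),$$
where $\Phi_\infty+N(y)$ does not depend on $y$. Since the leading coefficient of $N$ is invertible, we can choose $y\in\F$ as in Step 3 so that $\Phi_\infty$ has no eigenvalue in $\Sigma$, and $\det\Xi$ has no root in $\Sigma\cup\{\nu,b_2-\nu\}$. Then $\Xi\,\Xi_0$ has a cyclic cokernel. Its determinant is $h(z)$, for some monic $h$ of degree $r_2$, and it has no root in $\Sigma$.

Let $-D$ be the companion matrix of $h$. Both $\Xi\,\Xi_0$ and $z+D$ have $h(z)$ as their only non-trivial invariant factor. Hence there are matrix polynomials $B,C,R$ over $\F$ such that
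$$\Phi=R-B(z+D)^{-1}C.$$
After division by $z+D$, we may assume that $B$ and $C$ have degree at most $1$. Then $R-t^2+b_3t$ is constant, so that
\begin{equation}\label{blocks}
P:=\begin{bmatrix}z+D&-C(t)\\-B(t)&R(t)\end{bmatrix}
\end{equation}
is monic quadratic and satisfies \eqref{shape}. We have $\det P=\det\mathcal D$, which is prime to $h(z)$. Once $h(z)$ is inverted, $P$ is equivalent to $I\oplus\mathcal D$. Therefore $\Coker P\simeq H$.

It remains to check that $M(P)$ is pure. Let $S$ be a rigid simple submodule or quotient. If $S$ has $W_2\ne0$, then $\det P^S_{22}$ is a non-constant divisor of $h(z)$, which is impossible. Otherwise $S$ has $W_3\ne0$ by Lemma \ref{rebuild}(a), and $\Phi$ induces $P^S$ on that space. Then $\Phi_\infty$ has an eigenvalue in $\Sigma$, which is also impossible. \qed

\subsection{Lowering the weights}

Write the polynomial of an arbitrary module in the form \eqref{blocks}, with $B=B_0+B_1t$ and $C=C_0+C_1t$. Let
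$$\mathcal A:=\K[t,s]/(t^2-b_2t-s^2+b_2s),$$
which is free over $\K[z]$ with basis $1,t,s,ts$. Put
$$\Psi:=R(t)-B(t)(z+D)^{-1}C(s).$$
This is an endomorphism of $W_3$ with coefficients in $\mathcal A\otimes_{\K[z]}\K(z)$. We consider it modulo $(t-s)\mathcal A$.

\begin{lemma}\label{kalman}
Let a pure module and a basis of $W_3$ be given, with $b_2\in\F$. If the class of $\Psi$ has a representative over $\F$, then $P$ has coefficients in $\F$ for some basis of $W_2$.
\end{lemma}

\begin{proof}
The polynomial part of $\Psi$ with respect to $z$ gives $R$. Its strictly proper part gives the four functions $B_i(z+D)^{-1}C_j$. So all of these are defined over $\F$. Over any field, a strictly proper rational matrix has an observable and controllable realization, which is unique up to similarity \cite[Chapter 10]{KFA}. It thus suffices to check that our realization has these two properties.

Let $U\subset W_2$ be stable under $D$ and killed by $B_0$ and $B_1$. This means that $U$ is stable under $L_{21}L_{12}$, and killed by $L_{32}$ and $L_{31}L_{12}$. Then $U$, $L_{12}U$ and $X_1L_{12}U+X_2U$ generate a submodule with $W_3=0$. So $U=0$ by Lemma \ref{rebuild}(b). Controllability is dual.
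\end{proof}

Call \textbf{flip} the exchange of $W_1$ and $W_2$. Let $\theta=x+a_1$ be the first term of the list, with weight $m$. The flip replaces it with $\theta^*:=b_2-\theta$, with weight $2r_3-m$. It adds $r_3-m$ to $r_2$, and $\theta^*-\theta$ to $b_3$. It preserves $b_2$, $W_3$ and the rest of the weighted list.

\begin{lemma}\label{flip}
The flip multiplies the class of $\Psi$ by $\chi:=(t-\theta^*)/(s-\theta)$.
\end{lemma}

\begin{proof}
Put $\pi:=(t-\theta)(t-\theta^*)=(s-\theta)(s-\theta^*)$. Then $\chi=(s-\theta^*)/(t-\theta)$ and $\chi\cdot(t-s)=-(t-s)$, so $\chi$ acts on classes. Put $E:=(\pi-L_{21}L_{12})^{-1}$ and $E':=(\pi-L_{12}L_{21})^{-1}$. From $L_{12}E=E'L_{12}$ and $L_{12}EL_{21}=\pi E'-1$, we obtain
\begin{align*}
\Psi={}&(t-\theta)(t-x-a_3)-(t-\theta)(s-\theta)L_{32}EL_{23}-\pi L_{31}E'L_{13}\\
&-(t-\theta)L_{32}EL_{21}L_{13}-(s-\theta)L_{31}E'L_{12}L_{23}.
\end{align*}
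The flip swaps the indices $1$ and $2$, the matrices $E$ and $E'$, and the scalars $\theta$ and $\theta^*$. It multiplies the sum of the last four terms by $\chi$ exactly. It does the same to the first term modulo $t-s$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{rational}]
We use induction on $r_2+r_3$, and we may assume that $r_3\le r_2$. By the previous paragraph, we may also assume that the first occurrence of some scalar $\mu$ has weight $m>r_3$. The same is then true of each conjugate of $\mu$. For each conjugate in turn, bring its first occurrence to the front of the list by admissible reflections, and flip.

These steps do not interfere, because $\mu^*$ cannot be a conjugate of $\mu$ other than $\mu$. If it were, then after the first flip an occurrence of $\mu^*$ of weight $2r_3-m<m$ would precede one of weight $m$. This cannot happen in a configuration.

The resulting configuration is rational, and $r_2$ has decreased. By induction, it has a pure module whose polynomial is defined over $\F$. Undo all the steps. This gives a pure module of type $\gamma$ with the same space $W_3$. By Lemma \ref{flip}, the two classes $\Psi$ differ by the invertible factor
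$$\prod_{\nu\in G\mu}\frac{t-b_2+\nu}{s-\nu},$$
which is defined over $\F$. Lemma \ref{kalman} concludes.
\end{proof}

\subsection{Objects with no rigid simple subobject}

\begin{prop}\label{imaginary}
\begin{enumerate}[(a)]
\item A non-zero object of $\cC$ with no rigid simple subobject has imaginary type.
\item Every imaginary atom is the type of a strict object of $\cC$ with no rigid simple subobject.
\end{enumerate}
\end{prop}

\begin{proof}
Let $M$ have type $\alpha$ and no rigid simple subobject. Let $\beta\in\Delta$ and $c:=2(\alpha,\beta)/(\beta,\beta)$. Formula \eqref{ext} provides two operations.
\begin{itemize}
\item If $c>0$, there is a surjection $M\to S_\beta^c$. Its kernel has type $s_\beta\alpha$.
\item If $c<0$, there are $-c$ classes in $\Ext^1(S_\beta,M)$ that are independent over $\End(S_\beta)$. They define an object of type $s_\beta\alpha$, which contains $M$ and has no rigid simple subobject.
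\end{itemize}
Repeating the first operation, and applying Lemma \ref{overF}(b), we get (a).

For (b), lower the atom $\gamma$ by reflections $s_\beta$ until it becomes a type $\gamma_0$ with $(\gamma_0,\beta)\le0$ for all $\beta\in\Delta$. Proposition \ref{pure} gives a pure object $T_0$ of type $\gamma_0$. The second operation then gives $T\supset T_0$ of type $\gamma$, with no rigid simple subobject, such that the composition factors of $T/T_0$ are rigid.

We claim that $(\alpha,\alpha)\le(\gamma,\gamma)$ for the type $\alpha$ of any $M$ with $T_0\subset M\subset T$. The first operation preserves $(\alpha,\alpha)$, and it preserves the inclusion of $T_0$ because $T_0$ is pure. So we may assume that $(\alpha,\beta)\le0$ for all $\beta\in\Delta$. As $\alpha-\gamma_0$ is a sum of elements of $\Delta$,
$$(\alpha,\alpha)-(\gamma,\gamma)=(\alpha-\gamma_0,\alpha+\gamma_0)\le0.$$
Now, for $j\in J$ we have $(\gamma,\beta_j)\le0$, since $\gamma$ is an atom. The kernel of a surjection $T\to S_j$ would contain $T_0$ and have type $\gamma-\beta_j$, which contradicts the claim. Hence $T$ is strict.
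\end{proof}

\section{Completing the proofs}\label{secend}

\subsection{Gluing}

We use the theorem of Green and Klein \cite{Klein}. Over a principal ideal domain, a primary module of finite length with partition $\nu$ has a submodule with partition $\nu'$ and quotient with partition $\nu''$ if and only if the Littlewood--Richardson coefficient $c^\nu_{\nu'\nu''}$ is non-zero. These coefficients are invariant under conjugation of partitions. Thus $A$ is similar to a block upper-triangular matrix with diagonal blocks $A',A''$ exactly when $\Sch_A$ occurs in $\Sch_{A'}\otimes\Sch_{A''}$.

\begin{lemma}\label{glue}
Let $M',M''$ be strict objects with $\Hom(M',M'')=0$, and let $A',A''$ represent $t$ on $V_0',V_0''$. Then every matrix $\begin{bmatrix}A'&N\\0&A''\end{bmatrix}$ is a $(p_1,p_2,p_3)$-sum.
\end{lemma}

\begin{proof}
Take block upper-triangular maps $X_i,Y_i$, with the given diagonal blocks and unknown corners $X_i^\sharp,Y_i^\sharp$. We need
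$$Y_i'X_i^\sharp+Y_i^\sharp X_i''=0\quad(1\le i\le3),\qquad\sum\bigl(X_i'Y_i^\sharp+X_i^\sharp Y_i''\bigr)=N.$$
The left-hand sides define a linear map of the unknowns. Through the trace, a linear form on its target is given by maps $-\varphi_i:W_i'\to W_i''$ and $\varphi:V_0'\to V_0''$. It vanishes on the image exactly when $Y_i''\varphi=\varphi_iY_i'$ and $\varphi X_i'=X_i''\varphi_i$ for all $i$. These equations define a morphism $M'\to M''$, so the form is zero. Hence the linear map is surjective.
\end{proof}

\subsection{Proof of Theorem \ref{matrices}}

Assume that $A$ satisfies (S). By Lemma \ref{atoms}, $\Sch_A$ occurs in some $\Sch_{A'}\otimes\Sch_\gamma$, where $\Sch_{A'}$ occurs in $\Sym(\fu)$ and $\gamma$ is zero or an imaginary atom. Proposition \ref{rigid} gives a strict object $M'$ for $A'$, with rigid composition factors. Proposition \ref{imaginary}(b) gives a strict object $M''$ of type $\gamma$ with no rigid simple subobject (take $M''=0$ if $\gamma=0$). Then $\Hom(M',M'')=0$. By the Green--Klein theorem and Lemma \ref{glue}, $A$ is a $(p_1,p_2,p_3)$-sum.

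Conversely, let $A$ come from a strict object $M$. Let $M'$ be the largest subobject of $M$ whose composition factors are rigid. The quotient $M/M'$ has no rigid simple subobject and no quotient $S_{\omega,l}$, so it is strict. By Proposition \ref{imaginary}(a), its type $\gamma$ is zero or an imaginary atom. Let $A'$ represent $t$ on the space $V_0'$ of $M'$. Applying Proposition \ref{rigid} to the strict subquotient of $M'$ with the same $V_0'$, we see that $\Sch_{A'}$ occurs in $\Sym(\fu)$. By the Green--Klein theorem, $\Sch_A$ occurs in $\Sch_{A'}\otimes\Sch_\gamma$. Lemma \ref{atoms} then gives (S). \qed

\subsection{Proof of Theorem \ref{finite}}

Condition (S) depends only on the $G$-set $\Omega$, the numbers $m_{\mu,l}(A)$, and the set of roots of size at most $n$ that have defect zero. For a given $n$, these data take finitely many values up to relabelling.

Let $\F$ be finite, and let $\ell$ be a prime that does not divide $|G|$. The union of the extensions of $\F$ of $\ell$-power degree is an infinite field over which $A$ has the same data. So Theorem \ref{matrices} gives the necessity of (S).

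Suppose that sufficiency fails in size $n$ over arbitrarily large finite fields. Extract a sequence of counterexamples with the same data, over fields whose cardinalities tend to infinity, and take a non-principal ultraproduct. We get an infinite field, three split polynomials, and a matrix with separable eigenvalues and the same data. By Theorem \ref{matrices}, this matrix is a sum for these polynomials. By \L o\'s's theorem, so are infinitely many of the counterexamples, which is absurd. \qed

\end{document}
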